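\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{microtype}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Db}{\mathbf{D}^{b}}
\newcommand{\Dsg}{\mathbf{D}_{\mathrm{sg}}}
\newcommand{\Dqc}{\mathbf{D}_{\mathrm{qc}}}
\newcommand{\sH}{\mathscr{H}}
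\newcommand{\RHom}{\mathbf{R}\mathscr{H}om}
\newcommand{\Tate}{\widehat{\operatorname{Ext}}{}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ann}{ann}

\title[t-structures on singularity categories]{t-structures on the singularity category of a Gorenstein scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the singularity category of a Gorenstein local ring has only the two trivial
t-structures. No boundedness is assumed. It follows that the tensor t-structures on the
idempotent complete singularity category of a Gorenstein scheme correspond to the
decompositions of the singular locus into two disjoint specialization closed subsets. Over an
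arbitrary commutative Noetherian ring, we show that every t-structure on a triangulated
subcategory of the stable category of totally reflexive modules has zero heart. The main step is
a non-vanishing theorem for Tate cohomology in negative degrees.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Much is known about the t-structures on the derived categories of a commutative Noetherian ring.
Alonso, Jerem\'{\i}as and Saor\'{\i}n described the compactly generated ones by filtrations of
the spectrum \cite{AJS10}, and Dubey and Sahoo did the same for the compactly generated tensor
t-structures on a Noetherian scheme \cite{DS23}. For CM-excellent schemes of finite dimension,
the tensor t-structures on the bounded derived category $\Db(X)$ of coherent sheaves are
classified in \cite{CLMP}. On the category $\Perf(X)$ of perfect complexes, singularities are an
obstruction. Antieau, Gepner and Heller conjectured that, for $X$ of finite dimension, a bounded
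t-structure on $\Perf(X)$ exists only if $X$ is regular \cite{AGH19}. This was proved by Smith
for affine schemes \cite{Smi22} and by Neeman in general \cite{Nee24}.

Less is known for the quotient $\Dsg(X)=\Db(X)/\Perf(X)$, the singularity category. Kostas showed
that the singularity category of a non-regular quasi-excellent ring of finite dimension has no
\emph{bounded} t-structure \cite[Appendix A]{Kos26}. For hypersurfaces and complete
intersections, support theory is available, and it classifies even the preaisles closed under
summands; see Takahashi \cite{Tak25} and Hrbek, Lank, Le Gros and Pavon \cite{HLLP26}. For a
Henselian Gorenstein local ring, Takahashi determined the contravariantly finite resolving
subcategories \cite{Tak11}. These are closed under syzygies, which are negative shifts, so his
theorem concerns co-t-structures, and it applies to a t-structure only when the aisle is
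triangulated. What remains is the problem of finding all t-structures on the singularity category
of a general Gorenstein ring.

In this article we solve this problem. Write $\bS(X)$ for the idempotent completion of $\Dsg(X)$.
A t-structure on $\bS(X)$ or $\Dsg(X)$ is a \emph{tensor} t-structure if its aisle is closed under
tensoring with perfect complexes without cohomology in positive degrees. When $X$ is affine,
every t-structure has this property.

\begin{theorem}
\label{intro 1}
Let $X$ be a Noetherian Gorenstein scheme. The tensor t-structures on $\bS(X)$ are in bijection
with the subsets $Z\subset \Sing X$ such that both $Z$ and $\Sing X\setminus Z$ are
specialization closed. If $R$ is a Gorenstein local ring, then the only aisles of $\Dsg(R)$ are
$0$ and $\Dsg(R)$. \emph{(See Theorems \ref{local theorem} and \ref{classification}.)}
\end{theorem}

The main point is that the heart of a t-structure must vanish. This holds in greater generality.

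\begin{theorem}
\label{intro 2}
Let $R$ be a commutative Noetherian ring, and let $\cT$ be a triangulated subcategory of the
stable category of totally reflexive $R$-modules. Every t-structure on $\cT$ has zero heart, and
so its aisle is a triangulated subcategory. \emph{(See Theorem \ref{zero heart}.)}
\end{theorem}

Neither of the known cases suggests a proof. The residue field $k$ of a singular local ring has
non-zero stable self-extensions in every degree \cite{AV07}. This rules out a bounded
t-structure, but for an arbitrary t-structure it only says that $k$ is unbounded. The route
through preaisles is closed as well: over a ring of Jorgensen and \c{S}ega there are preaisles,
closed under summands, which are not triangulated (Remark \ref{JS remark}). Moreover, Theorem
\ref{intro 2} fails for a non-commutative local self-injective algebra of dimension four (Remark
\ref{Schulz remark}). We deduce the theorem from the following non-vanishing result.

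\begin{theorem}
\label{intro 3}
Let $(R,\fm,k)$ be a Noetherian local ring and let $M$ be a totally reflexive module which is not
free. If $\fm$ annihilates the stable endomorphism ring of $M$, then $\Tate^{\,n}_R(M,M)\neq 0$
for some $n<0$. \emph{(See Theorem \ref{nonvanishing}.)}
\end{theorem}

Here is the idea of the proof. If the negative self-extensions of $M$ vanish, then the algebra
$\Tor^R(k,k)$ acts on the Tate cohomology $\Tate^{\,*}_R(M,k)$. The derivations of the acyclic
closure of $k$ act too, and the two actions are related as multiplication and differentiation
are. When $R$ is not a complete intersection, this forces the Betti numbers of $M$ and of its
dual $M^*$ to grow as fast as those of $k$. But $M$ and $M^*$ are Tor-independent, so the Betti
numbers of $M^*\otimes_R M$ would grow faster than those of any finitely generated module can.
The argument needs the groups $\Tate^{\,n}_R(M,k)$ to be finite dimensional, and we do not treat
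the full singularity category of a ring which is not Gorenstein.

Section \ref{section 1} collects what we need about t-structures, Tate cohomology and acyclic
closures. In section \ref{section 2} we construct the operators on Tate cohomology and derive the
growth estimate. Theorems \ref{intro 3} and \ref{intro 2} are proved in section \ref{section 3}.
In the last section we treat Gorenstein local rings, and then pass to schemes by localizing
tensor t-structures.

\section{Preliminaries}
\label{section 1}

\subsection*{Convention}
Schemes are Noetherian, and $R$ is a commutative Noetherian ring. A scheme is Gorenstein if all
its local rings are. We write $(-)^*=\Hom_R(-,R)$. Subcategories are full and closed under
isomorphisms. Lower and upper indices are related by $C_n=C^{-n}$.

\subsection{Aisles and hearts}

Let $\cT$ be a triangulated category. We record a t-structure \cite{BBD} by its aisle and the
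right orthogonal of the aisle.

\begin{definition}
A \emph{t-structure} on $\cT$ is a pair of subcategories $(\cU,\cV)$ such that:
\begin{itemize}
\item[(t1)] $\Hom(U,V)=0$ for all $U\in\cU$ and $V\in\cV$;
\item[(t2)] $\cU[1]\subset\cU$ and $\cV[-1]\subset\cV$;
\item[(t3)] each $E\in\cT$ lies in a distinguished triangle $U\to E\to V\to U[1]$ with $U\in\cU$
and $V\in\cV$.
\end{itemize}
Its \emph{aisle} is $\cU$ and its \emph{heart} is $\cU\cap\cV[1]$. It is \emph{stable} if
$\cU[1]=\cU$, and \emph{trivial} if $\cU=0$ or $\cV=0$.
\end{definition}

The heart is an abelian category. One has $\cV=\cU^{\perp}$ and $\cU={}^{\perp}\cV$, so both
classes are closed under extensions and direct summands.

\begin{lemma}
\label{stable}
A t-structure with zero heart is stable.
\end{lemma}

\begin{proof}
Let $U\in\cU$. Applying (t3) to $U[-1]$ gives a triangle $U'\to U\to H\to U'[1]$ with
$U'\in\cU[1]$ and $H\in\cV[1]$. As an extension of $U'[1]$ by $U$, the object $H$ lies in $\cU$,
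hence in the heart. Thus $H=0$ and $U\in\cU[1]$.
\end{proof}

The idempotent completion of $\cT$ is triangulated \cite{BS01}. If $E$ is an object of it, then
$E\oplus E[1]$ lies in $\cT$, being the cone of $1-e$ for an idempotent $e$ with image $E$.

\begin{lemma}
\label{image}
Let $F\colon\cT\to\cT'$ be a triangulated functor. Suppose that $\cT'$ is idempotent complete and
that each of its objects is a summand of an object $FE$. Let $(\cU,\cV)$ be a t-structure on
$\cT$ with $\Hom(F\cU,F\cV)=0$. Then the summands of objects of $F\cU$ and the summands of objects
of $F\cV$ form a t-structure on $\cT'$.
\end{lemma}

\begin{proof}
Only (t3) needs an argument. Let $e$ be an idempotent endomorphism of $FE$, and apply $F$ to the
triangle (t3) of $E$. Since $\Hom(FU,FV)=0=\Hom(FU,FV[-1])$, the map $e$ extends uniquely to an
endomorphism of the resulting triangle \cite[Proposition 1.1.9]{BBD}. By uniqueness this
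endomorphism is idempotent. Its image is a direct summand of a distinguished triangle, hence
distinguished, and it is the required triangle for the image of $e$.
\end{proof}

In particular every t-structure on $\cT$ extends to the idempotent completion, and it is
recovered from the extension by intersecting with $\cT$.

\subsection{Totally reflexive modules}

We refer to \cite{AM02, Buc21} for this material. A complex $T$ of finitely generated projective
modules is \emph{totally acyclic} if $T$ and $T^*$ are exact. The cokernel $M$ of $T_1\to T_0$ is
then called \emph{totally reflexive}, and $T$ is a \emph{complete resolution} of $M$. The Tate
cohomology of $M$ with coefficients in a module $N$ is
\[ \Tate^{\,n}_R(M,N)=H^n\Hom_R(T,N),\qquad n\in\Z. \]
The module $M^*$ is totally reflexive, and a shift of $T^*$ is a complete resolution of it. Since
$\Hom_R(T,N)=T^*\otimes_R N$, for $i\geq 1$ we have
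\begin{equation}
\label{Tate Tor}
\Tate^{\,i}_R(M,N)\cong\Ext^i_R(M,N),\qquad \Tate^{\,-i-1}_R(M,N)\cong\Tor^R_i(M^*,N).
\end{equation}

The stable category of totally reflexive modules is equivalent to the homotopy category of totally
acyclic complexes. It is triangulated, with $\Hom(M,N[n])=\Tate^{\,n}_R(M,N)$, and $(-)^*$ is an
$R$-linear duality on it which reverses the shift. We denote its idempotent completion by
$\bG(R)$. The morphism modules of $\bG(R)$ are finitely generated and commute with flat base
change.

If $R$ is local, a totally reflexive module of finite projective dimension is free. If $R$ is
complete local, every object of $\bG(R)$ is represented by a module, because idempotents lift
along surjections of module-finite $R$-algebras.

\begin{proposition}[Buchweitz \cite{Buc21}]
\label{Buchweitz}
Let $R$ be a Gorenstein local ring.
\begin{itemize}
\item[(1)] The totally reflexive modules are the maximal Cohen--Macaulay modules, and their stable
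category is equivalent to $\Dsg(R)$. Hence $\bG(R)\simeq\bS(R)$.
\item[(2)] For $E,F\in\Db(R)$, the map $\Ext^n_R(E,F)\to\Hom_{\Dsg(R)}(E,F[n])$ is bijective for
$n\gg 0$.
\end{itemize}
\end{proposition}

\begin{proposition}[Avramov--Buchweitz {\cite[Theorem 4.9]{AB00}}]
\label{ci}
Let $R$ be a local complete intersection, let $M$ be a totally reflexive module with complete
resolution $T$, and let $N$ be a finitely generated module. If $\Tor_i^R(M,N)=0$ for $i\gg0$, then
$T\otimes_R N$ is exact.
\end{proposition}

\subsection{The acyclic closure}

Let $(R,\fm,k)$ be local. Let $A=R\langle Y\rangle$ be the acyclic closure of $k$. This is a graded
commutative dg algebra resolving $k$. It is obtained from $R$ by adjoining a set $Y$ of variables
of positive homological degree, finitely many in each degree. The variables of odd degree are
exterior variables and those of even degree are divided power variables. We write $|y|$ for the
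homological degree of $y$.

\begin{proposition}
\label{acyclic closure}
The acyclic closure has the following properties.
\begin{itemize}
\item[(1)] It is a minimal free resolution of $k$.
\item[(2)] For each $y\in Y$ there is an $R$-linear derivation $\theta_y$ of $A$ which lowers the
homological degree by $|y|$, commutes with the differential in the graded sense, is compatible with
divided powers, and satisfies
\[ \theta_y(y)=1,\qquad \theta_y(z)=0\quad\text{for } z\in Y\setminus\{y\}\text{ with }|z|\leq|y|. \]
\item[(3)] If $R$ is not a complete intersection, then $Y$ contains a variable of every positive
degree.
\end{itemize}
\end{proposition}

\begin{proof}
Part (1) is the theorem of Gulliksen and Schoeller, and (2) is the main step in Gulliksen's proof;
see \cite[\S 6.3]{Avr98}. Part (3) is Halperin's theorem on the non-vanishing of the deviations
\cite{Hal87}.
\end{proof}

Compatibility with divided powers means that $\theta_y(z^{(i)})=\theta_y(z)z^{(i-1)}$ for $z$ of
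even degree. We put
\[ \bar A=A\otimes_R k=k\langle Y\rangle,\qquad b_n=\dim_k\bar A_n. \]
By (1), the differential of $\bar A$ is zero, $\bar A=\Tor^R(k,k)$, and $b_n$ is the $n$th Betti
number of $k$. Each $\theta_y$ induces a derivation of $\bar A$.

\begin{lemma}
\label{differentiate}
Let $a\in\bar A_n$ be non-zero. There are $z_1,\dots,z_l\in Y$, with $\sum|z_i|=n$, such that
$\theta_{z_l}\cdots\theta_{z_1}(a)$ is a non-zero element of $\bar A_0=k$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. For $n>0$, let $y$ be a variable of largest
degree occurring in $a$. Write $a=\sum_i y^{(i)}a_i$, where the $a_i$ do not involve $y$, and
$i\leq 1$ if $|y|$ is odd. Then $\theta_y(a_i)=0$ for all $i$, so
$\theta_y(a)=\sum_{i\geq1}y^{(i-1)}a_i\neq0$. Apply the induction hypothesis to $\theta_y(a)$.
\end{proof}

\section{Operators on Tate cohomology}
\label{section 2}

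In this section $(R,\fm,k)$ is local.

\begin{definition}
A \emph{Heisenberg module} is an $\bar A$-module $V=\bigoplus_{n\in\Z}V^n$ with
$\bar A_mV^n\subset V^{n-m}$, together with $k$-linear maps $\theta_y\colon V^n\to V^{n+|y|}$ for
$y\in Y$, such that
\begin{equation}
\label{Leibniz}
\theta_y(av)=\theta_y(a)v+(-1)^{|y||a|}a\,\theta_y(v)
\end{equation}
for all homogeneous $a\in\bar A$ and all $v\in V$.
\end{definition}

\subsection{Construction of the action}

The operators $\theta_y$ act on the Tate cohomology with coefficients in $k$ of any totally
reflexive module. They are part of the action of $\Ext^*_R(k,k)$ studied in \cite{AV07}. It is the
action of $\bar A$ which requires a hypothesis.

\begin{proposition}
\label{action}
Let $M$ be a totally reflexive module such that $\fm\,\Tate^{\,0}_R(M,M)=0$ and
$\Tate^{\,n}_R(M,M)=0$ for all $n<0$. Then $\bigoplus_n\Tate^{\,n}_R(M,k)$ is a Heisenberg module.
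\end{proposition}

\begin{proof}
Let $T$ be a complete resolution of $M$ and put $W=\Hom_R(T,A)$. The kernel $J$ of $A\to k$ is an
exact complex which vanishes in negative homological degrees. Any chain map from a complex of
projective modules to a shift of $J$ is null-homotopic: the homotopy is constructed one degree at
a time, beginning in the range where the target vanishes. So $\Hom_R(T,J)$ is exact, and
\[ H^n(W)\cong\Tate^{\,n}_R(M,k). \]

Let $E$ be the opposite of the dg $R$-algebra $\Hom_R(T,T)$, so that
$H^n(E)=\Tate^{\,n}_R(M,M)$. Let $\Lambda\subset E$ be the dg subalgebra which agrees with $E$ in
negative cohomological degrees, consists of the cocycles in degree $0$, and vanishes in positive
degrees. Put $\Gamma=H^0(E)$. By hypothesis $\Gamma$ is a $k$-algebra, and the projection
$\Lambda\to\Gamma$ is a quasi-isomorphism of dg $R$-algebras. Since $A$ is a free resolution, the
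homomorphism of dg algebras
\[ A\otimes_R\Lambda\longrightarrow A\otimes_R\Gamma=\bar A\otimes_k\Gamma \]
is a quasi-isomorphism as well. Its target has zero differential, and it commutes with the
derivations $\theta_y\otimes1$. Hence $a\mapsto a\otimes1$ defines a homomorphism of graded
$R$-algebras
\[ \iota\colon\bar A\longrightarrow\bar A\otimes_k\Gamma\cong H(A\otimes_R\Lambda)
\qquad\text{with}\qquad \iota\circ\theta_y=(\theta_y\otimes1)\circ\iota. \]

The algebra $A$ acts on $W$ by multiplication on the target, and $\Lambda$ acts by precomposition.
This makes $W$ a dg module over $A\otimes_R\Lambda$. Through $\iota$, its cohomology is an
$\bar A$-module. Let $\theta_y$ act on $W$ by $f\mapsto\theta_y\circ f$. This commutes, in the
graded sense, with the differential and with the action of $\Lambda$. As $\theta_y$ is a
derivation of $A$, we get
\[ \theta_y(uf)=(\theta_y\otimes1)(u)\,f+(-1)^{|y||u|}u\,\theta_y(f) \]
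for homogeneous $u\in A\otimes_R\Lambda$ and $f\in W$. Passing to cohomology gives
\eqref{Leibniz}.
\end{proof}

\subsection{Growth of Heisenberg modules}

Let $q_r(m)$ be the number of subsets of $\{1,3,\dots,2r-1\}$ with sum $m$. It is zero unless
$0\leq m\leq r^2$.

\begin{lemma}
\label{counting}
For each integer $B\geq0$ there is an integer $L>0$ such that
\[ q_r(m)+q_r(m+1)>B\qquad\text{whenever}\quad L\leq m\leq r^2-L. \]
\end{lemma}

\begin{proof}
Choose $c\geq1$ with $2^c>B$. Let $J=\{7,11,\dots,4c+3\}$, a set with $c$ elements, and let
$\sigma$ be its sum. Choose $L\geq\sigma$ so large that $r^2\geq2L$ implies $2r-1\geq4c+3$.

Let $L\leq m\leq r^2-L$, and let $e_1<e_2<\cdots$ be the elements of
$\{1,3,\dots,2r-1\}\setminus J$. This list begins with $1,3,5$, and consecutive terms differ by at
most $4$. So, with $S_i=e_1+\dots+e_i$, we have $e_{i+1}\leq S_i+2$ for all $i\geq0$.

We claim that for each integer $u\in[0,S_i]$, one of $u$ and $u+1$ is the sum of a subset of
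$\{e_1,\dots,e_i\}$. This is clear for $i=0$. In passing from $i$ to $i+1$, the induction
hypothesis covers the cases $u\leq S_i$ and $u\geq e_{i+1}$. In the only other case,
$u+1=e_{i+1}$. This proves the claim.

For each subset $I\subset J$, the number $m-\sum I$ lies in $[0,r^2-\sigma]$. By the claim, some
subset of $\{1,3,\dots,2r-1\}$ meets $J$ in $I$ and has sum $m$ or $m+1$. Therefore
$q_r(m)+q_r(m+1)\geq2^c$.
\end{proof}

The next proof finds a lowest weight vector and then shows that the submodule it generates is
large. This pattern is familiar from graded representations of infinite Heisenberg Lie algebras;
compare \cite{Fut96}.

\begin{proposition}
\label{growth}
Suppose that $R$ is not a complete intersection. Let $V$ be a Heisenberg module such that every
$V^n$ is finite dimensional and $V^n\neq0$ for arbitrarily large $n$. Then there is an integer $s$
such that
\[ \dim_kV^{s+n}\geq b_n\qquad\text{for all } n\geq0. \]
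\end{proposition}

\begin{proof}
\emph{Step 1: a formula for the dimensions.}
By Proposition \ref{acyclic closure}(3), we can choose a variable $y_i$ of degree $2i-1$ for each
$i\geq1$. Write $\theta_i=\theta_{y_i}$. As operators on $V$, the $y_i$ anticommute and have square
zero, and \eqref{Leibniz} gives
\[ \theta_ry_r+y_r\theta_r=1,\qquad \theta_ry_i+y_i\theta_r=0\quad(i<r). \]
Let $K_r$ be the graded subspace of $V$ annihilated by $y_1,\dots,y_r$, with $K_0=V$. The relations
show that $y_r$ and $\theta_r$ preserve $K_{r-1}$. For $w\in K_{r-1}$ we have
\[ w=y_r\theta_rw+\theta_r(y_rw), \]
and both $y_r\theta_rw$ and $y_rw$ lie in $K_r$. For $w\in K_r$ we have $y_r\theta_rw=w$. Hence
$\theta_r$ is injective on $K_r$, and $K_{r-1}=K_r\oplus\theta_rK_r$. By induction on $r$,
\begin{equation}
\label{dimension}
\dim_kV^n=\sum_{s\in\Z}q_r(n-s)\dim_kK_r^s .
\end{equation}

\emph{Step 2: some non-zero homogeneous $v\in V$ is annihilated by $\bar A_{>0}$.}
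Let $B=\dim_kV^0+\dim_kV^1$, and take $L$ as in Lemma \ref{counting}. If $K_r^s\neq0$, then
\eqref{dimension} gives $q_r(-s)+q_r(1-s)\leq B$. Therefore
\begin{equation}
\label{dichotomy}
K_r^s\neq0\quad\Longrightarrow\quad s>-L\ \text{ or }\ s+r^2<L.
\end{equation}
Fix $N\geq L$ with $V^N\neq0$. For each $r$, formula \eqref{dimension} provides an $s$ with
$K_r^s\neq0$ and $s\leq N\leq s+r^2$. By \eqref{dichotomy}, we have $-L<s\leq N$. So the spaces
$\bigoplus_{-L<s\leq N}K_r^s$ form a descending chain of non-zero finite dimensional spaces. It
follows that $K=\bigcap_rK_r$ is non-zero.

If $K^s\neq0$, then \eqref{dichotomy}, applied with $r$ large, shows that $s>-L$. We may thus
choose a non-zero homogeneous $v\in K$ of least degree. Since $\bar A$ is graded commutative, $K$
is an $\bar A$-submodule of $V$. The elements of $\bar A_{>0}$ lower degrees, so they annihilate
$v$. From now on $s$ denotes the degree of $v$.

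\emph{Step 3: the estimate.}
Let $z_1,\dots,z_l\in Y$ have total degree $n$, and let $a\in\bar A_m$ with $m\geq n$. We claim that
\begin{equation}
\label{pairing}
a\,\theta_{z_1}\cdots\theta_{z_l}(v)=\pm\,\theta_{z_l}\cdots\theta_{z_1}(a)\,v .
\end{equation}
Note that the right hand side is zero if $m>n$. The claim is trivial for $l=0$. For $l>0$, put
$w=\theta_{z_2}\cdots\theta_{z_l}(v)$. By induction $aw=0$, so \eqref{Leibniz} gives
$a\,\theta_{z_1}(w)=\pm\theta_{z_1}(a)w$. The induction hypothesis, applied to $\theta_{z_1}(a)$,
now gives \eqref{pairing}.

Let $V'\subset V^{s+n}$ be the span of the vectors $\theta_{z_1}\cdots\theta_{z_l}(v)$ with
$\sum|z_i|=n$. By \eqref{pairing}, multiplication defines a linear map
$\bar A_n\to\Hom_k(V',kv)$, and by Lemma \ref{differentiate} this map is injective. Hence
$\dim_kV'\geq b_n$.
\end{proof}

\section{Vanishing of hearts}
\label{section 3}

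\subsection{Poincar\'e series}

Let $(R,\fm,k)$ be local. For a finitely generated module $N$ we put
$P_N(t)=\sum_n\dim_k\Tor_n^R(N,k)\,t^n$, and we write $P(t)=P_k(t)=\sum_nb_nt^n$. The symbol
$\preccurlyeq$ denotes coefficientwise inequality. Let $K$ be the Koszul complex on a minimal
generating set of $\fm$, let $e$ be the size of this set, and put
\[ h_N(t)=\sum_{l=0}^e\dim_kH_l(K\otimes_RN)\,t^l . \]
The following two lemmas are known; for the second see Anick \cite{Ani82}. We include the short
proofs.

\begin{lemma}
\label{upper bound}
For every finitely generated module $N$ we have $P_N\preccurlyeq h_NP$.
\end{lemma}

\begin{proof}
The complex $K\otimes_RN$ has Poincar\'e series $(1+t)^eP_N$. Its homology modules are $k$-vector
spaces, so its truncation triangles show that this series is bounded coefficientwise by $h_NP$.
\end{proof}

\begin{lemma}
\label{divergence}
Suppose that $R$ is not regular, and let $\rho$ be the radius of convergence of $P$. Then
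$0<\rho\leq1$, and $P(t)\to\infty$ as $t$ increases to $\rho$.
\end{lemma}

\begin{proof}
All $b_n$ are positive, so $\rho\leq1$. Let $\Omega^i$ be the $i$th syzygy of $k$. The exact
sequence $0\to\Omega^{i+1}\to R^{b_i}\to\Omega^i\to0$ gives
\[ \dim_kH_l(K\otimes_R\Omega^i)\leq b_i\dim_kH_l(K)+\dim_kH_{l-1}(K\otimes_R\Omega^{i+1}). \]
Iterating, we find $h_{\Omega^i}\preccurlyeq h_R\sum_{j=0}^eb_{i+j}t^j$. By Lemma
\ref{upper bound},
\[ P=\sum_{n<i}b_nt^n+t^iP_{\Omega^i}\preccurlyeq\sum_{n<i}b_nt^n+g_iP,
\qquad\text{where}\quad g_i=h_R\sum_{j=0}^eb_{i+j}t^{i+j}. \]
If $t_0>0$ and $g_i(t_0)<1$, it follows that every partial sum of $P(t_0)$ is at most
$(1-g_i(t_0))^{-1}\sum_{n<i}b_nt_0^n$, and so $t_0\leq\rho$. Since $g_1(0)=0$, this shows that
$\rho>0$.

Suppose that $\sum b_n\rho^n$ converges. Then $g_i(\rho)\to0$ as $i\to\infty$. Hence $g_i(t_0)<1$
for some $i$ and some $t_0>\rho$, a contradiction. So the series diverges at $\rho$, and the lemma
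follows by monotone convergence.
\end{proof}

\subsection{Negative self-extensions}

For $M\in\bG(R)$, let $\ann M$ be the annihilator of the $R$-module $\End_{\bG(R)}(M)$.

\begin{theorem}
\label{nonvanishing}
Let $R$ be a commutative Noetherian ring and let $M$ be a non-zero object of $\bG(R)$ such that
$\ann M$ is a radical ideal. Then $\Hom(M,M[n])\neq0$ for some $n<0$.
\end{theorem}

\begin{proof}
Suppose that $\Hom(M,M[n])=0$ for all $n<0$. Let $\fp$ be a prime minimal over $\ann M$. Then
$\End(M)_\fp\neq0$ and $(\ann M)R_\fp=\fp R_\fp$. By base change to the completion of $R_\fp$, we
may assume that $(R,\fm,k)$ is complete local and that $M$ is a totally reflexive module, not
free, which satisfies the hypotheses of Proposition \ref{action}. By duality, $M^*$ satisfies them
too. By \eqref{Tate Tor},
\begin{equation}
\label{independent}
\Tor_i^R(M^*,M)=0\qquad\text{for all } i\geq1.
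\end{equation}

Assume first that $R$ is a complete intersection, and let $T$ be a complete resolution of $M$. By
\eqref{independent} and Proposition \ref{ci}, the complex $T^*\otimes_RM=\Hom_R(T,M)$ is exact.
Then $\Tate^{\,0}_R(M,M)=0$, a contradiction.

Now assume that $R$ is not a complete intersection. By Proposition \ref{action}, the spaces
$V^n=\Tate^{\,n}_R(M,k)$ form a Heisenberg module. They are finite dimensional. For $n\geq1$ the
dimension of $V^n$ is the $n$th Betti number of $M$, which is positive as $M$ is not free. By
Proposition \ref{growth}, there is an integer $s$ such that the $(s+n)$th Betti number of $M$ is at
least $b_n$ for all $n\gg0$. The same holds for $M^*$, with a possibly different $s$.

Let $\rho$ be as in Lemma \ref{divergence}. We conclude that there are constants $c,c'>0$ with
\[ P_M(t)\geq cP(t)-c'\quad\text{and}\quad P_{M^*}(t)\geq cP(t)-c'
\qquad\text{for }\ \rho/2\leq t<\rho . \]
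Put $N=M^*\otimes_RM$. By \eqref{independent}, the tensor product of the minimal free resolutions
of $M^*$ and $M$ is a minimal free resolution of $N$. So $P_N=P_{M^*}P_M$. For $t<\rho$ close to
$\rho$, Lemma \ref{upper bound} now gives
\[ (cP(t)-c')^2\leq P_N(t)\leq h_N(\rho)P(t). \]
This is impossible, since $P(t)\to\infty$ as $t$ increases to $\rho$.
\end{proof}

The hypothesis on $\ann M$ holds whenever $\End(M)$ is a division ring. For example, the
singularity category of a Gorenstein local algebra over a field contains no $n$-spherical object
with $n\geq1$.

\begin{theorem}
\label{zero heart}
Let $R$ be a commutative Noetherian ring and let $\cT$ be a triangulated subcategory of $\bG(R)$.
Every t-structure on $\cT$ has zero heart and is stable.
\end{theorem}

\begin{proof}
The heart is an $R$-linear abelian category. Suppose it is not zero. Among its non-zero objects
choose $H$ with $\ann H$ maximal. We check that $\ann H$ is prime. Let $ab\in\ann H$ and
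$a\notin\ann H$. The image of $a\colon H\to H$, taken in the heart, is non-zero and is annihilated
by $\ann H$ and by $b$. By maximality, $b\in\ann H$.

An object of the heart satisfies $\Hom(H,H[n])=0$ for all $n<0$. This contradicts Theorem
\ref{nonvanishing}. So the heart is zero, and Lemma \ref{stable} applies.
\end{proof}

\begin{remark}
\label{JS remark}
The theorem does not extend to preaisles, that is, to subcategories closed under extensions and
positive shifts. Jorgensen and \c{S}ega \cite{JS04} constructed an Artinian Gorenstein ring $R$
with finitely generated modules $M,N$ and an integer $q>0$ such that $\Ext^q_R(M,N)\neq0$ and
$\Ext^i_R(M,N)=0$ for $i>q$. The objects $E\in\Dsg(R)$ with $\Hom(M,E[i])=0$ for all $i>q$ form a
preaisle closed under summands. It contains $N$ but not $N[-1]$.
\end{remark}

\begin{remark}
\label{Schulz remark}
Commutativity is essential, as an example of Schulz \cite{Sch86} shows. Let $k$ be a field, let
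$q\in k^\times$ have infinite order, and put $\Lambda=k\langle x,y\rangle/(x^2,y^2,xy+qyx)$. The
left multiplications by $x+q^iy$, for $i\in\Z$, form a complete resolution of the two dimensional
module $M=\Lambda/(x+y)\Lambda$. Right multiplication by $x+q^iy$ on $M$ has rank one for $i\neq0$
and is zero for $i=0$. So $\Tate^{\,n}_\Lambda(M,M)$ is $k$ for $n=0,1$ and is zero otherwise.
Hence the triangulated subcategory generated by $M$ has a bounded t-structure with $M$ in its
heart.
\end{remark}

\section{The classification theorem}
\label{section 4}

\subsection{Gorenstein local rings}

By Theorem \ref{zero heart}, only stable t-structures remain to be considered. Over a Henselian
ring they can be excluded by means of \cite{Tak11}. We give a direct argument for all local rings.
The first lemma uses a dualization argument of the kind found in \cite{HJ03}, and the second is a
variant of a theorem of Martsinkovsky \cite{Mar96}.

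\begin{lemma}
\label{symmetry}
Let $R$ be a Gorenstein local ring and let $M,N\in\bS(R)$. If $\Hom(M,N[n])=0$ for all $n\in\Z$,
then $\Hom(N,M[n])=0$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
Replacing $M$ by $M\oplus M[1]$ and $N$ by $N\oplus N[1]$, we may assume that both are maximal
Cohen--Macaulay modules. Let $T$ be a complete resolution of $M$. Then $\Hom_R(T,N)$ is an exact
complex of maximal Cohen--Macaulay modules. By the depth lemma, its modules of cycles are maximal
Cohen--Macaulay. Hence its dual $T\otimes_RN^*$ is exact. So if $M'$ is the cokernel of any
differential of $T$, then \eqref{Tate Tor} gives
\[ \Tate^{\,-2}_R(N,M')\cong\Tor_1^R(N^*,M')=0 . \]
These modules $M'$ represent all the shifts of $M$.
\end{proof}

\begin{lemma}
\label{factorization}
Let $(R,\fm,k)$ be local, let $N$ be a finitely generated module of infinite projective dimension,
and let $E\in\Db(R)$ satisfy $\Ext^i_R(N,E)=0$ for $i\gg0$. Then every morphism
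$\zeta\colon k\to k[n]$ of $\Db(R)$ which factors through $E$ is zero.
\end{lemma}

\begin{proof}
Let $F$ be the minimal free resolution of $N$. For $i\geq0$, let $F'=F_{\leq i}\subset F$, and let
$F''=F_i[i]$, a quotient of $F'$. There are natural transformations of functors on $\bD(R)$
\[ \Hom_R(F,-)\xrightarrow{\ r\ }\Hom_R(F',-)\xleftarrow{\ j\ }\Hom_R(F'',-). \]
On $k$, the three functors give complexes with zero differential. So there are morphisms
$u\colon\Hom_R(F'',k)\to\Hom_R(F,k)$ and $p\colon\Hom_R(F',k)\to\Hom_R(F'',k)$ with $ru=j$ and
$pj=1$. By naturality,
\[ (pr)[n]\circ\Hom_R(F,\zeta)\circ u=p[n]\circ\Hom_R(F',\zeta)\circ j=\Hom_R(F'',\zeta). \]
Thus $\Hom_R(F'',\zeta)$ factors through $\Hom_R(F,E)$, a complex with bounded cohomology which
does not depend on $i$. The target of $\Hom_R(F'',\zeta)$ is concentrated in cohomological degree
$i-n$. Therefore $\Hom_R(F'',\zeta)=0$ for $i\gg0$. Since $F_i\neq0$, this morphism is, up to sign,
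a direct sum of a positive number of copies of $\zeta[-i]$. Hence $\zeta=0$.
\end{proof}

\begin{theorem}
\label{local theorem}
Let $(R,\fm,k)$ be a Gorenstein local ring. Every t-structure on $\bS(R)$ or on $\Dsg(R)$ is
trivial.
\end{theorem}

\begin{proof}
By Lemma \ref{image} it suffices to treat a t-structure $(\cU,\cV)$ on $\bS(R)$. It is stable, by
Proposition \ref{Buchweitz}(1) and Theorem \ref{zero heart}. By Lemma \ref{symmetry}, there are no
non-zero morphisms between $\cU$ and $\cV$ in either direction. So the triangle (t3) of $k$ splits:
$k\cong U\oplus V$ with $U\in\cU$ and $V\in\cV$.

Suppose that $U\neq0$ and $V\neq0$. Let $e\in\End(k)$ be the projection onto $U$. Choose maximal
Cohen--Macaulay modules $M\cong U\oplus U[1]$ and $N\cong V\oplus V[1]$. The morphism $e$ factors
through $M$ in $\Dsg(R)$. Writing the first factor as a fraction, we get $e=\beta\alpha$, where
$\alpha\colon k\to E$ is a morphism of $\Db(R)$, the object $E$ is isomorphic to $M$ in $\Dsg(R)$,
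and $\beta\colon E\to k$ is a morphism of $\Dsg(R)$. The module $N$ has infinite projective
dimension, and $\Ext^i_R(N,E)=0$ for $i\gg0$ by Proposition \ref{Buchweitz}(2).

Let $n\gg0$ and $\zeta\in\Ext^n_R(k,k)$. By Proposition \ref{Buchweitz}(2), the morphism
$\zeta\beta$ comes from a morphism $\gamma\colon E\to k[n]$ of $\Db(R)$. Lemma
\ref{factorization} gives $\gamma\alpha=0$, so $\zeta e=0$ in $\Dsg(R)$. Exchanging the roles of
$U$ and $V$ gives $\zeta(1-e)=0$. Thus $\zeta$ vanishes in $\Dsg(R)$, and $\zeta=0$ by Proposition
\ref{Buchweitz}(2) again. This shows that $R$ is regular, which contradicts $U\neq0$.

So $k$ lies in one of the classes $\cU$ and $\cV$. Let $G$ be an object of the other class. A
module representing $G\oplus G[1]$ has $\Ext^n_R(-,k)=0$ for $n\gg0$, so it has finite projective
dimension. Hence $G=0$, and the t-structure is trivial.
\end{proof}

\subsection{Localizing tensor t-structures}

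Let $X$ be a scheme, and let $\Perf^{\leq0}(X)$ consist of the perfect complexes whose cohomology
sheaves vanish in positive degrees. Tensor products of complexes on $X$ are derived. The category
$\Perf(X)$ acts on $\Dsg(X)$ and on $\bS(X)$. The following notion is adapted from \cite{DS23};
see also \cite{HLLP26}.

\begin{definition}
A t-structure $(\cU,\cV)$ on $\bS(X)$ or $\Dsg(X)$ is a \emph{tensor t-structure} if
$K\otimes U\in\cU$ for all $K\in\Perf^{\leq0}(X)$ and $U\in\cU$.
\end{definition}

If $X$ is affine, every object of $\Perf^{\leq0}(X)$ is obtained from $\CO_X$ by positive shifts,
extensions and summands. In this case every t-structure is a tensor t-structure.

For $x\in X$ there is a stalk functor $\bS(X)\to\bS(\CO_{X,x})$, written $E\mapsto E_x$. We put
$\supp E=\{x\in X\mid E_x\neq0\}$. This is a closed subset of $X$ contained in $\Sing X$. Indeed,
it equals $\supp(E\oplus E[1])$, and the locus where an object of $\Db(X)$ is perfect is open.

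For $E,F\in\Db(X)$ we define an object of $\Dqc(X)$ by
\[ \sH(E,F)=\operatorname{cone}\bigl(\RHom(E,\CO_X)\otimes F\longrightarrow\RHom(E,F)\bigr). \]
The next lemma is a global form of a standard description of Tate cohomology; compare
\cite{Buc21}.

\begin{lemma}
\label{Hom complex}
Let $E,F\in\Db(X)$ and $K\in\Perf(X)$. There is an isomorphism
\[ \Hom_{\Dsg(X)}(K\otimes E,F)\cong\Hom_{\Dqc(X)}(K,\sH(E,F)), \]
compatible with restriction to open subsets. For $x\in X$ and $n\in\Z$ we have
\[ H^n(\sH(E,F))_x\cong\Hom_{\Dsg(\CO_{X,x})}(E_x,F_x[n]). \]
\end{lemma}

\begin{proof}
We use the usual enhancements by stable $\infty$-categories, and write $\Map$ for mapping spectra
in $\Dqc(X)$. By \cite[Theorem I.3.3]{NS18}, the mapping spectrum from $K\otimes E$ to $F$ in the
Verdier quotient $\Dsg(X)$ is the cofibre of
\[ \varinjlim_{Q\to F}\Map(K\otimes E,Q)\longrightarrow\Map(K\otimes E,F), \]
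where the filtered colimit runs over the perfect complexes $Q$ with a map to $F$. The target is
$\Map(K,\RHom(E,F))$. Since $Q$ is perfect,
\[ \Map(K\otimes E,Q)\simeq\Map(K,\RHom(E,\CO_X)\otimes Q). \]
The perfect complexes are the compact objects of $\Dqc(X)$ and they generate it, so the colimit of
the objects $Q$ is $F$. As $K$ is compact, the source is $\Map(K,\RHom(E,\CO_X)\otimes F)$. This
gives the first isomorphism, and all the maps used are compatible with restriction.

Since $E$ is a bounded coherent complex, the formation of $\sH(E,F)$ commutes with pullback along
the flat morphism $\Spec\CO_{X,x}\to X$. So the second isomorphism follows from the first one on
$\Spec\CO_{X,x}$, with $K=\CO_{X,x}[-n]$.
\end{proof}

We use the following result of Dubey and Sahoo, which they obtain by extending perfect complexes
from an open subset while controlling their top degree.

\begin{lemma}[{\cite[Lemma 3.15 of the arXiv version]{DS23}}]
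\label{DS lemma}
Let $G\in\Dqc(X)$ and let $X'\subset X$ be open. If $\Hom(K,G)=0$ for all $K\in\Perf^{\leq0}(X)$,
then $\Hom(K',G|_{X'})=0$ for all $K'\in\Perf^{\leq0}(X')$.
\end{lemma}

\begin{proposition}
\label{localizes}
Let $X$ be Gorenstein, let $(\cU,\cV)$ be a tensor t-structure on $\bS(X)$, and let $x\in X$. Let
$\cU_x$ and $\cV_x$ consist of the summands of the stalks of objects of $\cU$ and of $\cV$. Then
$(\cU_x,\cV_x)$ is a t-structure on $\bS(\CO_{X,x})$.
\end{proposition}

\begin{proof}
Every object of $\bS(\CO_{X,x})$ is a summand of a finitely generated module, and such a module is
the stalk of a coherent sheaf on $X$. By Lemma \ref{image}, it is enough to show that
$\Hom(U_x,V_x)=0$ for $U\in\cU$ and $V\in\cV$. Replacing $U$ by $U\oplus U[1]$ and $V$ by
$V\oplus V[-1]$, we may assume that both are represented by objects of $\Db(X)$.

For $K\in\Perf^{\leq0}(X)$ we have $K\otimes U\in\cU$, so $\Hom(K,\sH(U,V))=0$ by Lemma
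\ref{Hom complex}. Apply Lemma \ref{DS lemma} with $X'$ an affine neighbourhood of $x$ and
$K'=\CO_{X'}$. We find that the sheaf $H^0(\sH(U,V))$ vanishes on $X'$. Its stalk at $x$ is
$\Hom(U_x,V_x)$.
\end{proof}

\subsection{The classification for Gorenstein schemes}

For $Z\subset\Sing X$, let $\bS_Z(X)$ be the subcategory of those $E\in\bS(X)$ with
$\supp E\subset Z$.

\begin{theorem}
\label{classification}
Let $X$ be a Noetherian Gorenstein scheme. The assignment
\[ Z\longmapsto\bigl(\bS_Z(X),\,\bS_{Z'}(X)\bigr),\qquad Z'=\Sing X\setminus Z, \]
is a bijection from the set of subsets $Z\subset\Sing X$ such that $Z$ and $Z'$ are specialization
closed to the set of tensor t-structures on $\bS(X)$. Every tensor t-structure on $\Dsg(X)$ is the
restriction of one of these.
\end{theorem}

\begin{proof}
We first show that the pair is a tensor t-structure. Both classes are closed under all shifts and
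under the action of $\Perf(X)$. If $E,F\in\Dsg(X)$ have disjoint supports, then Lemma
\ref{Hom complex} gives $\sH(E,F)=0$, and hence $\Hom(E,F)=0$. Passing to $E\oplus E[1]$ and
$F\oplus F[1]$, we see that the same holds in $\bS(X)$. So the two classes are orthogonal in both
directions.

Let $E\in\Dsg(X)$. Each irreducible component of $\supp E$ lies in whichever of $Z$ and $Z'$
contains its generic point. Hence $C=Z\cap\supp E$ and $C'=Z'\cap\supp E$ are disjoint closed
subsets. The open sets $X_1=X\setminus C'$ and $X_2=X\setminus C$ cover $X$, and $\sH(E,E)$
vanishes on $X_1\cap X_2$. By Lemma \ref{Hom complex} and the Mayer--Vietoris sequence,
restriction is an isomorphism of rings
\[ \End_{\Dsg(X)}(E)\cong\End_{\Dsg(X_1)}(E|_{X_1})\times\End_{\Dsg(X_2)}(E|_{X_2}). \]
The idempotent $(1,0)$ splits $E$ into a summand supported on $C$ and a summand supported on $C'$.
By orthogonality, every idempotent endomorphism of $E$ respects this splitting. So each object of
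$\bS(X)$ is the sum of an object of $\bS_Z(X)$ and an object of $\bS_{Z'}(X)$, which proves (t3).

The assignment is injective. Indeed, for $x\in Z$ the structure sheaf of the reduced closure of
$x$ lies in $\bS_Z(X)$ and has $x$ in its support. So $Z$ is the union of the supports of the
objects of the aisle.

For surjectivity, let $(\cU,\cV)$ be a tensor t-structure on $\bS(X)$, and put
\[ Z=\bigcup_{U\in\cU}\supp U,\qquad Z'=\bigcup_{V\in\cV}\supp V. \]
These are specialization closed subsets of $\Sing X$. Let $x\in\Sing X$. By Proposition
\ref{localizes} and Theorem \ref{local theorem}, the pair $(\cU_x,\cV_x)$ is a trivial t-structure
on the non-zero category $\bS(\CO_{X,x})$. So $x$ lies in exactly one of $Z$ and $Z'$. Now
$(\bS_Z(X),\bS_{Z'}(X))$ is a t-structure with $\cU\subset\bS_Z(X)$ and $\cV\subset\bS_{Z'}(X)$.
Taking orthogonals gives the reverse inclusions.

Finally, a tensor t-structure on $\Dsg(X)$ extends to $\bS(X)$ by Lemma \ref{image}. The aisle of
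the extension consists of the summands of objects of the original aisle, so the extension is again
a tensor t-structure.
\end{proof}

\begin{remark}
If $\Sing X$ is closed, for instance if $X$ is excellent, the subsets $Z$ in the theorem are the
unions of connected components of $\Sing X$. If there are $c$ components, then $\bS(X)$ has exactly
$2^c$ tensor t-structures. For affine $X$ these are all of its t-structures.
\end{remark}

\begin{remark}
The tensor condition cannot be dropped for general $X$. Let $k$ be a field, let
$R=k[\varepsilon]/(\varepsilon^2)$, and let $X=\mathbb{P}^1_R$. The projective bundle decomposition
of $\Db(X)$ descends to a semiorthogonal decomposition of $\Dsg(X)$ into two copies of $\Dsg(R)$;
see \cite{Orl06}. This is a non-trivial stable t-structure, although $\Sing X$ is connected.
\end{remark}

\begin{thebibliography}{HLLP26}

\bibitem[AB00]{AB00}
L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete
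intersections}, Invent. Math. \textbf{142} (2000).

\bibitem[AGH19]{AGH19}
B.~Antieau, D.~Gepner and J.~Heller, \emph{K-theoretic obstructions to bounded t-structures},
Invent. Math. \textbf{216} (2019).

\bibitem[AJS10]{AJS10}
L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez and M.~Saor\'{\i}n, \emph{Compactly generated
t-structures on the derived category of a Noetherian ring}, J. Algebra \textbf{324} (2010).

\bibitem[AM02]{AM02}
L.~L. Avramov and A.~Martsinkovsky, \emph{Absolute, relative, and Tate cohomology of modules of
finite Gorenstein dimension}, Proc. London Math. Soc. \textbf{85} (2002).

\bibitem[Ani82]{Ani82}
D.~Anick, \emph{The smallest singularity of a Hilbert series}, Math. Scand. \textbf{51} (1982).

\bibitem[AV07]{AV07}
L.~L. Avramov and O.~Veliche, \emph{Stable cohomology over local rings}, Adv. Math. \textbf{213}
(2007).

\bibitem[Avr98]{Avr98}
L.~L. Avramov, \emph{Infinite free resolutions}, in Six lectures on commutative algebra, Progr.
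Math. \textbf{166}, Birkh\"auser, 1998.

\bibitem[BBD82]{BBD}
A.~A. Be\u{\i}linson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque
\textbf{100} (1982).

\bibitem[BS01]{BS01}
P.~Balmer and M.~Schlichting, \emph{Idempotent completion of triangulated categories}, J. Algebra
\textbf{236} (2001).

\bibitem[Buc21]{Buc21}
R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr.
\textbf{262}, Amer. Math. Soc., 2021.

\bibitem[CLMP24]{CLMP}
A.~Clark, P.~Lank, K.~Manali Rahul and C.~J. Parker, \emph{Classification and nonexistence for
t-structures on derived categories of schemes}, arXiv:2404.08578.

\bibitem[DS23]{DS23}
U.~V. Dubey and G.~Sahoo, \emph{Compactly generated tensor t-structures on the derived category of
a Noetherian scheme}, arXiv preprint (2022); published in Math. Z. \textbf{303} (2023).

\bibitem[Fut96]{Fut96}
V.~M. Futorny, \emph{Irreducible non-dense $A_1^{(1)}$-modules}, Pacific J. Math. \textbf{172}
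(1996).

\bibitem[Hal87]{Hal87}
S.~Halperin, \emph{The non-vanishing of the deviations of a local ring}, Comment. Math. Helv.
\textbf{62} (1987).

\bibitem[HJ03]{HJ03}
C.~Huneke and D.~A. Jorgensen, \emph{Symmetry in the vanishing of Ext over Gorenstein rings},
Math. Scand. \textbf{93} (2003).

\bibitem[HLLP26]{HLLP26}
M.~Hrbek, P.~Lank, G.~Le Gros and S.~Pavon, \emph{Proxy smallness meets t-structures},
arXiv:2605.26057.

\bibitem[J\c{S}04]{JS04}
D.~A. Jorgensen and L.~M. \c{S}ega, \emph{Nonvanishing cohomology and classes of Gorenstein rings},
Adv. Math. \textbf{188} (2004).

\bibitem[Kos26]{Kos26}
P.~Kostas, \emph{Finitistic dimension via modules over the singularity category},
arXiv:2608.15482.

\bibitem[Mar96]{Mar96}
A.~Martsinkovsky, \emph{A remarkable property of the (co)syzygy modules of the residue field of a
nonregular local ring}, J. Pure Appl. Algebra \textbf{110} (1996).

\bibitem[Nee24]{Nee24}
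A.~Neeman, \emph{Bounded t-structures on the category of perfect complexes}, Acta Math.
\textbf{233} (2024).

\bibitem[NS18]{NS18}
T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem[Orl06]{Orl06}
D.~O. Orlov, \emph{Triangulated categories of singularities and equivalences between
Landau--Ginzburg models}, Sb. Math. \textbf{197} (2006).

\bibitem[Sch86]{Sch86}
R.~Schulz, \emph{Boundedness and periodicity of modules over QF rings}, J. Algebra \textbf{101}
(1986).

\bibitem[Smi22]{Smi22}
H.~Smith, \emph{Bounded t-structures on the category of perfect complexes over a Noetherian ring of
finite Krull dimension}, Adv. Math. \textbf{399} (2022).

\bibitem[Tak11]{Tak11}
R.~Takahashi, \emph{Contravariantly finite resolving subcategories over commutative rings}, Amer.
J. Math. \textbf{133} (2011).

\bibitem[Tak25]{Tak25}
R.~Takahashi, \emph{Classifying preaisles of derived categories of complete intersections}, 2025.

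\end{thebibliography}

\end{document}
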